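\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Av}{\mathbb E}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\e}{\varepsilon}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Cancellation in all short intervals]{Cancellation in all short intervals and the Erd\H{o}s discrepancy problem in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completely multiplicative functions $f:\F_q[t]\to S^1$ that exhibit cancellation in all short intervals: they are precisely the twists of non-principal Dirichlet characters modified at finitely many primes. For every other $f$, the largest short interval sums have the order of the trivial bound. Klurman, Mangerel and Ter\"av\"ainen had classified the functions whose short interval sums are bounded. For $\pm1$-valued $f$ we find the exact order of growth in every case.

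We also solve the Erd\H{o}s discrepancy problem for the lexicographic ordering of $\F_q[t]$ without assuming multiplicativity. The lower bound is logarithmic in the length of the interval, which is best possible.
\end{abstract}

\subjclass[2020]{11T55, 11K38, 11N37, 11B30}
\maketitle

\section{Introduction and Results}

Erd\H{o}s~\cite{Er} asked whether the sums $\sum_{n\le N}f(dn)$ are unbounded for every $f:\mb N\to\{-1,+1\}$. Tao~\cite{TaoEDP} proved that they are, using the reduction to completely multiplicative functions found by the Polymath 5 project. The standard examples of slow growth are Dirichlet characters redefined at one prime~\cite{BCC}.

This paper concerns the function field version of the problem. Fix a prime power $q$, let $\M$ be the set of monic polynomials in $\F_q[t]$, and let $\M_N$ consist of those of degree $N$. The \emph{short intervals} are the sets $I_H(G_0):=\{G\in\M:\deg(G-G_0)<H\}$. For $f:\M\to\mb U:=\{z\in\mb C:|z|\le1\}$ put
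\[
\mc S_f(H):=\limsup_{N\to\infty}\ \sup_{D\in\M,\ G_0\in\M_N}\Big|\sum_{G\in I_H(G_0)}f(DG)\Big|.
\]
Trivially $\mc S_f(H)\le q^H$ and $\mc S_f(H+1)\le q\,\mc S_f(H)$. Hence either $\mc S_f(H)=o(q^H)$ or $\mc S_f(H)\asymp_f q^H$.

\subsection{The growth of the short sum discrepancy}

The functions with small short sums are built from Dirichlet characters $\chi$, short interval characters $\xi$ and Archimedean characters $e_\theta$ (see Section~\ref{sec:not}).

\begin{defn}
A completely multiplicative $f:\M\to S^1$ is a \emph{twisted modified character} if $f(P)=\chi\xi e_\theta(P)$ for all but finitely many primes $P$, where $\chi$ is primitive and non-principal. Its \emph{rank} is the number of exceptional primes. These include the primes dividing the modulus of $\chi$, so the rank is at least $1$.
\end{defn}

Klurman, Mangerel and Ter\"av\"ainen~\cite[Theorem 1.3]{KMT} proved that a completely multiplicative $f:\M\to S^1$ satisfies $\mc S_f(H)=O(1)$ exactly when it is a twisted modified character of rank $1$. They handle non-pretentious functions through the mean square of the short sums. That mean square has size $q^H$, so it cannot detect sums larger than $q^{H/2}$. We show that the trivial bound is in fact attained, up to a constant.

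\begin{cor}[All growth rates of the short sum discrepancy]\label{cor:main}
Let $f:\M\to\{-1,+1\}$ be completely multiplicative. If $f$ is a twisted modified character of rank $k$, then $\mc S_f(H)\asymp_f H^{k-1}$. Otherwise $\mc S_f(H)\asymp_f q^H$.
\end{cor}

This is contained in our main theorem, which allows complex values.

\begin{thm}[Only twisted modified characters cancel in all short intervals]\label{thm:main}
Let $f:\M\to S^1$ be completely multiplicative.

\noindent a) If $f$ is not a twisted modified character, then $\mc S_f(H)\asymp_f q^H$.

\noindent b) If $f$ is a twisted modified character of rank $k$, then
\[
H^{(k-1)/2}\ll_f\mc S_f(H)\ll_f H^{k-1}.
\]
Moreover, $\mc S_f(H)\asymp_f H^{k-1}$ if $k\le2$ or if the values of $f$ are roots of unity.
\end{thm}

Thus the hypothesis $O(1)$ of~\cite{KMT} is replaced by $o(q^H)$, the weakest possible. The constant in a) must depend on $f$: if $f(P)=-1$ on a finite set $S$ of primes and $f(P)=1$ elsewhere, then $q^{-H}\mc S_f(H)\to\prod_{P\in S}(q^{\deg P}-1)/(q^{\deg P}+1)$.

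The bound $H^{(k-1)/2}$ in b) is essentially~\cite[Proposition 4.7]{KMT}; the new point in b) is the sharp exponent $k-1$. We do not determine the exact order when $k\ge3$ and $f$ takes values of infinite order.

\subsection{Arbitrary sequences}

The main step towards Theorem~\ref{thm:main} needs no multiplicativity.

\begin{thm}[Cancellation forces local periodicity]\label{thm:per}
Let $f:\M\to\mb U$ be any function with $\mc S_f(H)=o(q^H)$. Then every sequence of integers tending to infinity has a subsequence $(N_j)$ with the following property. For each $\e>0$ there is $Q\in\M$ such that
\[
\lim_{j\to\infty}q^{-N_j}\sum_{G\in\M_{N_j}}|f(G+QM)-f(G)|^2\le\e\qquad\text{for all }M\in\F_q[t].
\]
\end{thm}

\subsection{The lexicographic ordering}

Fix a bijection $\langle\cdot\rangle:\F_q\to\{0,\dots,q-1\}$ with $\langle0\rangle=0$, put $\langle\sum a_it^i\rangle:=\sum\langle a_i\rangle q^i$, and write $M\prec M'$ if $\langle M\rangle<\langle M'\rangle$. In response to a question of Liu and Wooley, it was shown in~\cite[Theorem 1.5]{KMT} that
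\[
\mc L_f:=\sup_{D\in\M,\ N\ge1}\Big|\sum_{G\in\M,\ \langle G\rangle\le N}f(DG)\Big|
\]
is infinite when $f:\M\to S^1$ is completely multiplicative. Erd\H{o}s's question, however, is about all sequences. To state a quantitative answer, let
\[
\mc L_f(H):=\limsup_{N\to\infty}\ \sup_{D\in\M,\ G_0\in\M_N}\ \max_{J\subset I_H(G_0)}\Big|\sum_{G\in J}f(DG)\Big|,
\]
where $J$ runs over intervals for $\prec$. Splitting $J$ into short intervals gives
\begin{equation}\label{eq:LS}
\mc S_f(H)\le\mc L_f(H)\le 2q\sum_{0\le h\le H}\mc S_f(h),
\end{equation}
and clearly $\mc L_f(H)\le2\mc L_f$.

\begin{thm}[Lexicographic discrepancy of arbitrary sequences]\label{thm:lex}
\leavevmode

\noindent a) Every function $f:\M\to S^1$ satisfies $\mc L_f(H)\gg_f H$. In particular, $\mc L_f=\infty$.

\noindent b) Let $f:\M\to S^1$ be completely multiplicative. If $f$ is a twisted modified character of rank $1$, then $\mc L_f(H)\asymp_f H$. Otherwise $\mc L_f(H)\gg_f H^{3/2}$.
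\end{thm}

Since $|J|\le q^H$, the smallest possible growth is logarithmic in the length, and among completely multiplicative functions only those of rank $1$ attain it. This is the analogue of the extremality conjecture~\cite[Conjecture 1.4]{KMT} for intervals with a free starting point. We make no claim about the rate of growth on initial segments.

\section{Strategy of Proofs}

\subsection{The aperiodic case}
To prove Theorem~\ref{thm:per}, we encode the local statistics of $f$ in a stationary process and subtract its periodic part. We must show that the remainder $Y$ vanishes. If $Y$ is Gowers uniform, a Riesz product produces progressions with prime difference on which $Y$ has a large mean. Tao's entropy decrement argument~\cite{TaoChowla} then turns these into homogeneous progressions. The idea of combining entropy decrement with higher order Fourier analysis in this way comes from the work of Frantzikinakis and Host~\cite{FH} over $\mb Z$.

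The difficulty is that $Y$ may correlate locally with a polynomial phase. We exclude this by induction on the degree. We find multipliers $D$ which kill the leading term of the phase on a long progression and preserve the correlation. A limit of the corresponding dilates of $Y$ then correlates with a phase of lower degree.

Solutions $D$ exist by a Noetherian argument (Lemma~\ref{lem:alg}). To preserve the correlation, $D$ must have few prime factors. We use almost primes, whose Gowers uniformity follows from a sieve. This avoids the restrictions on the characteristic in results such as~\cite{Me,MR}.

\subsection{The pretentious case}
Local periodicity and the function field Matom\"aki--Radziwi\l\l{} theorem~\cite{KMT2} show that $f$ is pretentious. The rotation trick of~\cite{KMPT,KMT} then reduces matters to twisted modified characters. For these we use a martingale decomposition, together with a twist that aligns the values at all exceptional primes.

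\subsection{The lexicographic result}
Following Polymath 5 (see~\cite{TaoEDP}), we average over highly composite $D$. Local periodicity converts $f$ into a random function of finitely many $P$-adic variables. We then choose the digits of an endpoint greedily, in a way that preserves Haar measure at each step.

\subsection{Structure of the Paper}
Section~\ref{sec:not} contains notation and quoted results. Theorems~\ref{thm:per}, \ref{thm:main} and~\ref{thm:lex} are proved in Sections~\ref{sec:per}, \ref{sec:short} and~\ref{sec:lex}, respectively.

\section{Notation}\label{sec:not}

Let $p$ be the characteristic, $A:=\F_q[t]$, $A_H:=\{M\in A:\deg M<H\}$ and $|M|:=q^{\deg M}$. The letter $P$ denotes a prime (monic irreducible) polynomial, $v_P$ is its valuation, and $\mc P_n$ is the set of primes of degree $n$. Let $\OO_P$ be the completion of $A$ at $P$, and put $\OO_S:=\prod_{P\in S}\OO_P$ and $\widehat A:=\prod_P\OO_P$. These rings carry their Haar probability measures. We write $\OO_S^\circ$ for the set of elements of $\OO_S$ with no zero coordinate. For a function $\Phi$ on $\OO_S$, put
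\[
B_H\Phi(x):=\sum_{M\in A_H}\Phi(x+M).
\]
Averages over finite sets are written $\Av$. The symbols $\PP,\E,\mathbf H,\mathbf I$ denote probability, expectation, entropy and mutual information. Implied constants may depend on $q$ and $f$.

Put $e(\alpha):=e^{2\pi i\alpha}$ and $e_\theta(G):=e(\theta\deg G)$. A \emph{short interval character} of length $\le\ell$ is a completely multiplicative $\xi:\M\to S^1$ depending only on $t^{\deg G}G(1/t)\bmod t^{\ell+1}$. The pretentious distance, which obeys the triangle inequality, is given by
\[
\mb D(f,g;N)^2:=\sum_{\deg P\le N}\frac{1-\Re f\bar g(P)}{|P|}.
\]

A map $\phi$ from an $\F_p$-vector space to $\mb R/\mb Z$ or $\F_p$ has \emph{degree $\le s$} if all its $(s+1)$-fold differences vanish. We identify $\F_p$ with $p^{-1}\mb Z/\mb Z$, and call $e(\phi)$ a \emph{phase} of degree $\le s$. Such a map takes values in a coset of $p^{-s}\mb Z/\mb Z$, and it extends from a subspace by composing with a projection. Let $\Poly_s$ be the compact group of maps $A\to p^{-s}\mb Z/\mb Z$ of degree $\le s$. The Gowers norms on a finite affine space $V$ satisfy $|\Av_VFe(-\phi)|\le\|F\|_{U^{s+1}(V)}$ when $\phi$ has degree $\le s$.

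We quote the following results.

\begin{thm}[Tao--Ziegler~\cite{TZ}]\label{thm:TZ}
If $V$ is a finite $\F_p$-vector space, $F:V\to\mb U$ and $\|F\|_{U^{s+1}(V)}\ge\delta$, then $|\Av_VFe(-\phi)|\gg_{s,\delta}1$ for some $\phi:V\to\mb R/\mb Z$ of degree $\le s$.
\end{thm}

\begin{thm}[Kaufman--Lovett~{\cite[Theorem 2]{KL}}]\label{thm:KL}
If $V$ is a finite $\F_p$-vector space, $F:V\to\F_p$ has degree $\le s$ and $|\Av_Ve(F)|\ge\delta$, then $F$ is a function of $O_{s,\delta}(1)$ maps $V\to\F_p$ of degree $\le s-1$.
\end{thm}

\begin{thm}\label{thm:mult}
Let $g:\M\to\mb U$ be completely multiplicative.

\noindent (i) With $m:=\min_\theta\mb D(g,e_\theta;N)^2$, we have $\Av_{\M_N}g\ll(1+m)e^{-m}$.

\noindent (ii) Let $H=H(N)\to\infty$ with $H\le N-N^{3/4}$, and let $Q\in\M_{N-H}$. For some character $\chi_1$ modulo $Q$,
\[
\sum_{B\in(A/Q)^\times}\Big|\sum_{\substack{G\in\M_N\\G\equiv B\,(Q)}}g(G)-\frac{\chi_1(B)}{|(A/Q)^\times|}\sum_{G\in\M_N}g\bar\chi_1(G)\Big|^2=o\Big(\frac{q^{2N}}{|Q|}\Big).
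\]

\noindent (iii) Suppose that $\chi$ is non-principal or $\xi\not\equiv1$, and that the degree of the modulus of $\chi$ plus the length of $\xi$ is at most $N^2$. Then $\sum_{\deg P\le N}\chi\xi e_\theta(P)/|P|\ll\log\log N$ for $N\ge3$, uniformly in $\theta$.
\end{thm}

Part (i) is Hal\'asz's theorem in the form of~\cite{GHS}. Part (ii) is the variance theorem stated in~\cite[Section 1]{KMT2}, and (iii) is~\cite[Lemma 3.2]{KMT2}. By (iii), a twisted modified character determines $\chi$, $\xi$ and $e_\theta$, so its rank is well defined.

\section{Cancellation and Local Periodicity}\label{sec:per}

\subsection{Reduction to stationary processes}

A \emph{process} is a random pair $(x,Z)$, with $x\in\widehat A$ and $Z=(Z_M)_{M\in A}$ a sequence in a compact metric space, whose law is invariant under the shifts $(x,Z)\mapsto(x+M_0,(Z_{M_0+M})_M)$ for $M_0\in A$. As $A$ is dense in $\widehat A$, the variable $x$ is Haar distributed. For $D\in\M$ we write $\E_D$ for expectation conditional on $D\mid x$. Conditional on $D\mid x$, the pair $(x/D,(Z_{DM})_M)$ is again a process, the \emph{dilate} by $D$.

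A complex-valued process $(x,X)$ is \emph{balanced} if there is a sequence $\tau(H)\to0$ such that, for all $H$ and all $D\in\M$,
\begin{equation}\label{eq:bal}
|\Av_{M\in A_H}X_{DM}|\le\tau(H)\quad\text{almost surely on the event }D\mid x.
\end{equation}
For fixed $\tau$, this property passes to dilates, to weak limits and to almost all ergodic components.

Let $\mc I_Q$ be the $\sigma$-algebra of events invariant under the shifts by $QA$, and let $\mc I_\infty$ be generated by all the $\mc I_Q$. By the ergodic theorem, $\Av_{M\in A_H}X_{QM}\to\E(X_0|\mc I_Q)$ almost surely. Put $X^\per_M:=\E(X_M|\mc I_\infty)$, and call $X$ \emph{aperiodic} if $X^\per=0$. Equivalently, $\Av_{M\in A_H}X_{QM}\to0$ almost surely for every $Q$. This property too passes to almost all ergodic components. The event $D\mid x$ lies in $\mc I_D$, so if $X$ is balanced then $X-X^\per$ is balanced and aperiodic.

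\begin{prop}\label{prop:rigid}
A balanced aperiodic process vanishes almost surely. Consequently, every balanced process satisfies $X=X^\per$.
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{thm:per}]
Take $G$ uniform in $\M_{N_j}$, and choose the subsequence so that $(G,(f(G+M))_M)$ converges in law. The limit $(x,X)$ is a balanced process, with $\tau(H)=q^{-H}\mc S_f(H)$. Hence $\E|X_0-\E(X_0|\mc I_Q)|^2\le\e/4$ for some $Q$, and then $\E|X_{QM}-X_0|^2\le\e$ for all $M$.
\end{proof}

\subsection{Removing a divisibility condition}

The first lemma is a form of the entropy decrement argument~\cite{TaoChowla}. The second is a variant of Elliott's inequality.

\begin{lem}\label{lem:ent}
Let $(x,Z)$ be a process with values in a finite set, fix $H$, and let $|F|\le1$. Put
\[
\delta(D):=\big|(\E_D-\E)F\big((Z_{DM})_{M\in A_H}\big)\big|,\qquad Z^{(n)}:=(Z_M)_{M\in A_{n+H}}.
\]
(i) If the elements of $\mc D\subset\M_n$ are pairwise coprime, then $\sum_{D\in\mc D}\delta(D)^2\le2\mathbf H(Z^{(n)})$.

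\noindent (ii) We have $\sum_P\delta(P)^2/|P|<\infty$.
\end{lem}

\begin{proof}
For $D\in\M_n$ define $a_D\in A_n$ by $D\mid x+a_D$. By stationarity, the mean of $F((Z_{a_D+DM})_M)$ is $\E_DF((Z_{DM})_M)$. If $a_D$ is replaced by an independent copy, the mean becomes $\E F((Z_{DM})_M)$. Pinsker's inequality therefore gives $\delta(D)^2\le2\mathbf I(Z^{(n)};a_D)$. For pairwise coprime $D$ the $a_D$ are independent, so
\[
\sum_{D\in\mc D}\mathbf I(Z^{(n)};a_D)\le\mathbf I\big(Z^{(n)};(a_D)_{D\in\mc D}\big)\le\mathbf H(Z^{(n)}).
\]
This proves (i).

Let $\mc G_n$ be the $\sigma$-algebra generated by the $a_P$ with $\deg P<n$; it is preserved by shifts. Put $h_n:=q^{-n}\mathbf H(Z^{(n)}|\mc G_n)\ge0$. Since $A_{n+1+H}$ is a union of $q$ translates of $A_{n+H}$, subadditivity and independence give
\[
h_{n+1}\le q^{-n}\mathbf H(Z^{(n)}|\mc G_{n+1})\le h_n-q^{-n}\sum_{P\in\mc P_n}\mathbf I(Z^{(n)};a_P).
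\]
Summing over $n$ proves (ii).
\end{proof}

Call $D\in\M_n$ \emph{$\e$-rough} if it has no prime factor of degree $\le\e n$.

\begin{lem}\label{lem:ell}
Fix $\e>0$. For all large $n$, let $\mc D_n\subset\M_n$ be a set of $\gg q^n/n$ polynomials that are $\e$-rough. Let $Z$ be a bounded random variable defined on the same space as $x$. Then $\E_DZ$ comes arbitrarily close to $\E Z$ as $D$ runs over $\bigcup_n\mc D_n$.
\end{lem}

\begin{proof}
Put $w_N:=\sum_{N<n\le2N}\sum_{D\in\mc D_n}1_{D\mid x}$. Then $\E w_N\gg1$, and
\[
\E w_N^2\le\prod_{\e N<\deg P\le2N}\E(1+v_P(x))^2\ll_\e1.
\]
Now $\E(Z|x)$ is an $L^2$ limit of functions of finitely many coordinates of $x$, and each such function is independent of $w_N$ for large $N$. Hence $\E(w_NZ)/\E w_N\to\E Z$. The left side is a weighted average of the numbers $\E_DZ$.

If all of these stayed at distance $\ge\delta$ from $\E Z$, we could pass to subsets of the $\mc D_n$ on which one of $\pm\Re(\E_DZ-\E Z)$, $\pm\operatorname{Im}(\E_DZ-\E Z)$ is at least $\delta/2$, keeping $\E w_N\gg1$ for infinitely many $N$. The same argument for these subsets gives a contradiction.
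\end{proof}

\subsection{Uniformity of almost primes}

For $(B,W)=1$ write $\mc C_n(W,B):=\{D\in\M_n:D\equiv B\pmod W\}$. The next lemma uses the $W$-trick of Green and Tao~\cite{GT}.

\begin{lem}\label{lem:rough}
Given $s\ge1$ and $\eta>0$, there are $W\in\M$ and $\e\in(0,1)$ with the following property. Let $\nu$ be the indicator of the $\e$-rough elements of $\M_n$, divided by
\[
\vartheta:=\prod_{P\nmid W,\ \deg P\le\e n}\Big(1-\frac1{|P|}\Big)\asymp_{W,\e}\frac1n.
\]
Then $\|\nu-1\|_{U^s(\mc C_n(W,B))}\le\eta$ for all $B$ coprime to $W$ and all large $n$.
\end{lem}

\begin{proof}
Let $W$ be the product of the primes of degree $\le w$, with $w$ large. Choose $D\in\mc C_n(W,B)$ and $h_1,\dots,h_s\in WA_{n-\deg W}$ uniformly. On expanding the norm, it suffices to make $\E\prod_{\omega\in J}\nu(D+\omega\cdot h)$ close to $1$ for each $J\subset\{0,1\}^s$.

For $w<\deg P\le\e n$, let $\mc E_P$ be the event that $P$ divides $D+\omega\cdot h$ for some $\omega\in J$. These linear forms are pairwise linearly independent over every field, so $\PP(\mc E_P)=|J|/|P|+O_s(|P|^{-2})$. Thus
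\[
\prod_P(1-\PP(\mc E_P))=(1+O_s(q^{-w}))\vartheta^{|J|}.
\]
Any family of the $\mc E_P$ with total degree $\le n/2$ is independent.

We apply the Brun--Hooley sieve~\cite{FoH}. For $j\ge0$, let $N_j$ count the events that occur with $2^{-j-1}\e n<\deg P\le2^{-j}\e n$, so that $\E N_j\ll_s1$. For a large integer $r$ put
\[
U_j:=\sum_{i\le2r+2j}(-1)^i\binom{N_j}{i},\qquad V_j:=\binom{N_j}{2r+2j+1}.
\]
Then $0\le U_j-1_{N_j=0}\le V_j$, and hence
\[
\prod_jU_j-\sum_jV_j\prod_{i\ne j}U_i\le\prod_j1_{N_j=0}\le\prod_jU_j.
\]
If $\e=1/(8r+12)$, both bounds involve only families of total degree $\le n/2$. Their means are therefore the same as for fully independent events. For such events $\PP(N_j=0)\gg_s1$ and $\E V_j\le O_s(1)^{r+j}/(2r+2j+1)!$. Both means are thus $(1+o_{r\to\infty}(1))\prod_P(1-\PP(\mc E_P))$.
\end{proof}

\subsection{Annihilating a multilinear form}

It is essential that the polynomial $Q$ in the next lemma does not depend on $H$.

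\begin{lem}\label{lem:alg}
Let $b:A^s\to\F_p$ be additive in each variable. There is $Q\in\M$ with the following property. For each $H$ there is $\kappa>0$ such that, for every $W\in\M$ and all large $n$, the form $b$ vanishes on $(DQA_H)^s$ for a proportion at least $\kappa$ of the $D\in\mc C_n(W,1)$.

If $s=1$ and $b$ vanishes on no non-zero ideal, one may take $Q=1$.
\end{lem}

\begin{proof}
Let $\mc V_j$ be the space of maps $F:A\to\F_p$ of degree $\le j$ with $F(0)=0$. Fix pairwise coprime non-constant $E_1,\dots,E_s\in\F_p[t]$. The Noetherian ring $\mc R:=\F_p[T_1,\dots,T_s]$ acts on $\mc V_j$ by $(T_lF)(y):=F(E_ly)$.

\textbf{Step 1: Finite generation.} We claim that the maps $y\mapsto b(M_1y,\dots,M_sy)$, with $M_i\in A$, span a finitely generated $\mc R$-module. Their span is a quotient of the tensor power $A^{\otimes s}$ over $\F_p$. This is a finite module over $\F_p[t_1,\dots,t_s]$, and $T_l$ acts on it as multiplication by $\pi_l:=\prod_iE_l(t_i)$. It therefore suffices to show that each $t_i$ is integral over $\F_p[\pi_1,\dots,\pi_s]$.

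If $t_1$, say, is not, there is a valuation $v$ with $v(t_1)<0$ and all $v(\pi_l)\ge0$. Then $v(E_l(t_1))<0$ for all $l$. For each $i\ge2$, coprimality allows at most one $l$ with $v(E_l(t_i))>0$. Hence $v(\pi_l)<0$ for some $l$, a contradiction.

The lemma now follows from the case $j=s$ of the following statement, which we prove by induction on $j$.
\begin{quote}
For each finitely generated submodule $\mc N\subset\mc V_j$ there is $Q$ such that, for each finite subspace $\mc F\subset\mc N$, there is $\kappa>0$ with this property: for every $W$ and all large $n$, a proportion at least $\kappa$ of the $D\in\mc C_n(W,1)$ satisfy $F(QD)=0$ for all $F\in\mc F$.
\end{quote}

\textbf{Step 2: The case $j=1$.} The elements of $\mc N$ that vanish on some non-zero ideal form a submodule $\mc N_0$. It is finitely generated, so all its elements vanish on a single ideal $QA$. If $F\notin\mc N_0$, then $F$ does not vanish on $QWA$, so $\Av_De(F(QD))=0$ for large $n$. The proportion in question is $\Av_{F\in\mc F}\Av_De(F(QD))\ge1/|\mc F|$. If $\mc N_0=0$ we can take $Q=1$, which gives the last assertion of the lemma.

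\textbf{Step 3: The case $j\ge2$.} Let $\mc N_0$ consist of those $F\in\mc N$ that are functions of finitely many elements of $\mc V_{j-1}$. This is a submodule, hence finitely generated. So there is a finitely generated submodule $\mc N'\subset\mc V_{j-1}$ such that every element of $\mc N_0$ is a function of finitely many elements of $\mc N'$. Take $Q$ from the induction hypothesis for $\mc N'$.

Given $\mc F$, choose a finite subspace $\mc F'\subset\mc N'$ that determines all of $\mc F\cap\mc N_0$. Let $V$ be the set of $D\in\mc C_n(W,1)$ for which $\mc F'$ vanishes at $QD$. It has relative density at least some $\kappa'>0$ independent of $W$. The proportion we seek is at least
\begin{equation}\label{eq:count}
\Av_{F\in\mc F}\ \Av_{D\in\mc C_n(W,1)}1_V(D)e(F(QD)).
\end{equation}
If $F\in\mc F\cap\mc N_0$ and $D\in V$, then $F(QD)=F(0)=0$. For these $F$ the inner average is at least $\kappa'$.

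If $F\notin\mc N_0$, the inner average tends to $0$. Suppose not. With $m:=n+\deg Q+1$, the indicator of $QV$ in $A_m$ is an average of phases $e(F')$, where $F':A_m\to\F_p$ has degree $\le j-1$. Hence for infinitely many $m$ we have $|\Av_{A_m}e(F+F')|\gg_{Q,W,F}1$ for some such $F'$. By Theorem~\ref{thm:KL}, the restriction of $F$ to $A_m$ is then a function of boundedly many maps of degree $\le j-1$. Passing to a subsequence along which these maps converge pointwise, we get $F\in\mc N_0$, a contradiction.

So \eqref{eq:count} is at least $\kappa'/(2|\mc F|)$ for large $n$.
\end{proof}

\subsection{Lowering the degree}

For a complex-valued process $(x,Y)$ put
\[
u_s(Y):=\lim_{H\to\infty}\E\max_{\phi\in\Poly_s}|\Av_{M\in A_H}Y_Me(-\phi(M))|.
\]
The sequence is non-increasing, by stationarity.

\begin{prop}\label{prop:lower}
If $Y$ is balanced and aperiodic, then $u_s(Y)=0$ for all $s\ge0$.
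\end{prop}

\begin{proof}
The case $s=0$ is \eqref{eq:bal}. Let $s\ge1$, assume the result in degree $s-1$ for all processes, and suppose that $u_s(Y)>0$.

\textbf{Step 1: A stationary phase.} For each $H'$ choose a maximizing $\phi$ on $A_{H'}$, and shift the triple $(x,Y,\phi)$ by an independent uniform element of $A_{H'}$. A weak limit as $H'\to\infty$ is a process $(x,Y,\phi)$ with the original law of $(x,Y)$. By the triangle inequality it satisfies
\[
\E|\Av_{M\in A_H}Y_Me(-\phi(M))|\ge u_s(Y)\quad\text{for all }H.
\]
We may therefore pass to an ergodic component in which $Y$ is still balanced and aperiodic, and
\[
c:=|\E Y_0e(-\phi(0))|>0.
\]
The $s$-fold difference of $\phi$ in the directions $M_1,\dots,M_s$ is a multi-additive form $b:A^s\to\F_p$. It is shift-invariant, hence non-random by ergodicity.

\textbf{Step 2: Choice of multipliers.} Let $Q$ be given by Lemma~\ref{lem:alg}. Fix $H\ge1$ and the corresponding $\kappa$. Apply Lemma~\ref{lem:rough} to the $U^{s+1}$ norm with $\eta:=\kappa/(4H^2q^H)$. Give each $D\in\mc C_n:=\mc C_n(W,1)$ the weight $\nu(D)/|\mc C_n|$.

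The indicator of the condition
\begin{equation}\label{eq:c1}
b\text{ vanishes on }(DQA_H)^s
\end{equation}
is an average of phases of degree $\le s$ in $D$. So for large $n$ the $D$ satisfying \eqref{eq:c1} have total weight at least $\kappa-\eta\ge3\kappa/4$. Also $\nu\ll_{W,\e}n$. By Lemma~\ref{lem:ell}, given sets of weight $\ge\kappa/4$ for all large $n$, one of them contains a $D$ with
\begin{equation}\label{eq:c2}
|\E_DY_0e(-\phi(0))|\ge c/2.
\end{equation}

\textbf{Step 3: The case $s=1$.} Here $\phi(M)=\phi(0)+b(M)$. If $b$ vanished on an ideal $Q'A\ne0$, then $c=|\E\, e(-\phi(0))\Av_{M\in A_H}Y_{Q'M}|$ for all $H$, contradicting aperiodicity. So we may take $Q=1$. If $D$ satisfies \eqref{eq:c1} and \eqref{eq:c2}, then
\[
c/2\le|\E_D\,e(-\phi(0))\Av_{M\in A_H}Y_{DM}|\le\tau(H),
\]
which is false for large $H$. From now on $s\ge2$.

\textbf{Step 4: The dilated phase is uncorrelated.} By Bochner's theorem,
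\[
\gamma(M):=\E\,e(\phi(M)-\phi(0))=\int e(\lambda(M))\,d\sigma(\lambda)
\]
for a probability measure $\sigma$ on the additive maps $\lambda:A\to\F_p$. We first show that $\sigma$ has no atoms, using an identity of the kind introduced in~\cite{BV}. Put $\zeta_L:=\Av_{M\in A_L}e(\phi(M)-\lambda(M))$. For $M\in A_L$,
\[
\zeta_L\,e(-\phi(M))=\Av_{M'\in A_L}e\big(\phi(M+M')-\phi(M)-\lambda(M+M')\big)
\]
is an average of phases of degree $\le s-1$ in $M$. By ergodicity, $|\zeta_L|\to\sigma(\{\lambda\})^{1/2}$ and $|\Av_{M\in A_L}Y_Me(-\phi(M))|\to c$ in $L^2$. Therefore $c\,\sigma(\{\lambda\})^{1/2}\le u_{s-1}(Y)=0$.

Let $M\ne0$. Only finitely many $\lambda'$ agree with a given $\lambda$ on $MWA$, so
\[
\Av_{D\in\mc C_n}|\gamma(DM)|^2\le(\sigma\times\sigma)\{\lambda=\lambda'\text{ on }MWA_{n-\deg W}\}\longrightarrow0.
\]
As $|\gamma(DM)|^2$ is an average of linear phases in $D$, its weighted sum is at most $\eta+o(1)$. Outside a set of weight $\kappa/4+o(1)$ we thus have $|\gamma(DM)|\le1/H$ for all non-zero $M\in A_H$.

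We now insert the condition $D\mid x$. The restriction of $\phi$ to $A_{n+H}$ takes $\exp(O_H(n^s))$ values. Call an $\e$-rough $D\in\M_n$ bad if
\[
|\E_D\,e(\phi(DM)-\phi(0))-\gamma(DM)|>1/H\quad\text{for some }M\in A_H.
\]
By Lemma~\ref{lem:ent}(i), a maximal pairwise coprime family of bad $D$ has $O_H(n^s)$ members. Every bad $D$ shares a prime of degree $>\e n$ with one of them. Hence there are $O_{H,\e}(n^sq^{(1-\e)n})$ bad $D$, and their weight is $o(1)$.

It follows that some $D=D_H$ satisfies \eqref{eq:c1}, \eqref{eq:c2} and
\begin{equation}\label{eq:c3}
|\E_D\,e(\phi(DM)-\phi(0))|\le2/H\quad\text{for all non-zero }M\in A_H.
\end{equation}

\textbf{Step 5: Concluding the proof.} Let $(x',Y',\phi')$ be a weak limit of the dilates by $D_H$ as $H\to\infty$. Then $Y'$ is balanced. By \eqref{eq:c3} the variables $e(\phi'(M))$ are orthonormal, so $\E(e(\phi'(0))|\mc I_\infty)=0$. By \eqref{eq:c2}, the balanced aperiodic process $Y'':=Y'-(Y')^\per$ therefore satisfies
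\[
|\E Y''_0e(-\phi'(0))|\ge c/2.
\]
By \eqref{eq:c1}, $\phi'$ has degree $\le s-1$ on each of the $|Q|$ cosets of $QA$. The indicator of a coset is an average of phases of degree $\le1\le s-1$. Thus $e(\phi')$ is a sum of $|Q|$ averages of phases of degree $\le s-1$. This gives $u_{s-1}(Y'')\ge c/(2|Q|)$, contrary to the induction hypothesis.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Let $Y$ be balanced and aperiodic. We may assume that it takes values in $[-1,1]$. By Proposition~\ref{prop:lower} and Theorem~\ref{thm:TZ},
\begin{equation}\label{eq:unif}
\E\|Y\|_{U^s(A_n)}\to0\quad(n\to\infty)\qquad\text{for every }s.
\end{equation}
Fix $H\ge1$. We claim that, for any bounded real functions $F_M$,
\begin{equation}\label{eq:gvn}
\Lambda_n:=\Av_{P\in\mc P_n}\E\,Y_0\prod_{0\ne M\in A_H}F_M(Y_{PM})\longrightarrow0.
\end{equation}

Let $l:=q^H-1$ and $V:=A_{n+1}$, and let $a$ be the indicator of $\mc P_n$, normalized to have mean $1$ on $V$. Primes are rough, so Lemma~\ref{lem:rough} and the triangle inequality over the classes $B$ give $\|a\|_{U^{l+1}(V)}\ll_H1$. Introduce variables $w_M\in V$ for $0\ne M\in A_H$. By stationarity,
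\[
\Lambda_n=\E\,\Av_w\,a\Big(\sum_Mw_M\Big)Y_{-\sum_MMw_M}\prod_{M'\ne0}F_{M'}\big(Y_{\sum_M(M'-M)w_M}\big).
\]
The factor indexed by $M'$ does not involve $w_{M'}$. Applying the Cauchy--Schwarz inequality $l$ times gives
\[
|\Lambda_n|^{2^l}\ll_{H,F}\Av_{h\in V^l}\,\alpha(h)\,\upsilon\big((-Mh_M)_M\big),
\]
where
\[
\alpha(h):=\Av_{D\in V}\prod_{\omega\in\{0,1\}^l}a(D+\omega\cdot h),\qquad\upsilon(h):=\E\prod_{\omega\in\{0,1\}^l}Y_{\omega\cdot h}.
\]
Here $\Av_h\alpha(h)^2=\|a\|_{U^{l+1}(V)}^{2^{l+1}}\ll_H1$. By stationarity and Jensen's inequality,
\[
\Av_{h\in V^l}\,\upsilon\big((-Mh_M)_M\big)^2\le q^{lH}\,\Av_{h\in A_{n+H+1}^l}\upsilon(h)^2\le q^{lH}\,\E\|Y\|_{U^{l+1}(A_{n+H+1})}^{2^{l+1}}.
\]
So \eqref{eq:gvn} follows from \eqref{eq:unif}.

Now put
\[
R_P:=\prod_{M\in A_H}(1+Y_{PM})\ge0,\qquad\Sigma_P:=\Av_{M\in A_H}Y_{PM},
\]
and expand the products. By \eqref{eq:gvn} and stationarity, every monomial in which some $Y_{PM}$ occurs to the first power has average tending to $0$. Hence
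\[
\Av_{P\in\mc P_n}\E R_P\to1,\qquad\Av_{P\in\mc P_n}\E R_P\Sigma_P\to\E Y_0^2.
\]

Let $Z_M$ be $Y_M$ rounded to a multiple of $1/H$. Apply Lemma~\ref{lem:ent}(ii) with $F$ the indicator of $|\Av_{M\in A_H}Z_M|>\tau(H)+1/H$. By \eqref{eq:bal} the conditional mean of $F$ vanishes, so
\[
\PP(|\Sigma_P|>\tau(H)+2/H)\le\delta(P).
\]
Since $\sum_P1/|P|$ diverges, $\liminf_n\Av_{P\in\mc P_n}\delta(P)=0$. As $0\le R_P\le2^{q^H}$, we conclude that $\E Y_0^2\le\tau(H)+2/H$. Letting $H\to\infty$ completes the proof.\qed

\section{The Short Sum Discrepancy}\label{sec:short}

\subsection{Reduction to the pretentious case}

We need the Matom\"aki--Radziwi\l\l{} theorem of~\cite{KMT2} in the following form.

\begin{lem}\label{lem:MR}
Let $g:\M\to\mb U$ be completely multiplicative with $g(t)=0$. Suppose that $\mb D(g,\psi\xi e_\theta;N_j)\to\infty$, uniformly over $\theta$, characters $\psi$ modulo $t$, and $\xi$ of length $\le N_j$. Then
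\[
\lim_{H\to\infty}\limsup_{j\to\infty}\Av_{G\in\M_{N_j}}|\Av_{M\in A_H}g(G+M)|=0.
\]
\end{lem}

\begin{proof}
By a diagonal argument, we may let $H\to\infty$ slowly with $N=N_j$. The map $G^*:=G(0)^{-1}t^{\deg G}G(1/t)$ is a multiplicative involution on the monic polynomials coprime to $t$. It sends the sets $\{G\in I_H(G_0):G(0)=c\}$, with $c\ne0$, to the reduced classes modulo $t^{N-H+1}$ in $\M_N$.

Apply Theorem~\ref{thm:mult}(ii) to $G\mapsto g(G^*)$, extended by $0$ to the multiples of $t$. The function $G\mapsto\chi_1(G^*)$ has the form $\psi\xi$, so the main term is negligible by Theorem~\ref{thm:mult}(i).
\end{proof}

\begin{prop}\label{prop:pret}
Let $f:\M\to S^1$ be completely multiplicative with $\mc S_f(H)=o(q^H)$. Then $\mb D(f,\chi\xi e_\theta;\infty)<\infty$ for some primitive $\chi$ (possibly of modulus $1$), some $\xi$ and some $\theta$.
\end{prop}

\begin{proof}
We claim that there is $C$ such that, for every $N\ge C$,
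\begin{equation}\label{eq:allN}
\mb D(f,\chi_N\xi_Ne_{\theta_N};N)\le C
\end{equation}
for some $\chi_N$ with modulus of degree $\le C$, some $\xi_N$ of length $\le N$ and some $\theta_N\in[0,1]$.

Otherwise, let $N_j$ be a counterexample with $C=j$. Let $(x,X)$ be a subsequential limit in law of $(G,(f(G+M))_M)$, with $G$ uniform in $\M_{N_j}$. This process is balanced, and $|X_0|=1$.

Fix $Q$ divisible by $t$ and a class $B$ modulo $Q$. Write $G=DG'$, where $D\mid Q^\infty$ and $(G',Q)=1$. The part of $f(G)1_{G\equiv B}$ with a given $D$ is a linear combination of the functions $1_{D\mid G}\,f\chi(G/D)$, with $\chi$ modulo $Q$. Lemma~\ref{lem:MR} applies to each $f\chi$ along $N_j-\deg D$. The $G$ with $\deg D>L$ have density $o_{L\to\infty}(1)$. Hence $\Av_{M\in A_H}X_M1_{x+M\equiv B}\to0$ in $L^1$ for every $B$. Thus $X$ is aperiodic, contradicting Proposition~\ref{prop:rigid}. This proves \eqref{eq:allN}.

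Enlarging $C$, we may take $\chi_N$ primitive. The triangle inequality gives
\[
\mb D(\chi_N\xi_Ne_{\theta_N},\chi_{N+1}\xi_{N+1}e_{\theta_{N+1}};N)\le2C.
\]
By Theorem~\ref{thm:mult}(iii), the pair $(\chi_N,\xi_N)$ is eventually equal to a fixed pair $(\chi,\xi)$. If $\theta$ is a limit point of the $\theta_N$, then $\mb D(f,\chi\xi e_\theta;N)\le C$ for every $N$, by monotonicity and continuity.
\end{proof}

\subsection{Reduction to modified characters}

\begin{proof}[Proof of Theorem~\ref{thm:main} a)]
Suppose that $\mc S_f(H)=o(q^H)$, and take $\chi,\xi,\theta$ from Proposition~\ref{prop:pret}. Let $Q_0$ be the modulus of $\chi$, and put $g:=f\bar\xi e_{-\theta}$. The twist is constant on $I_H(G_0)$ once $\deg G_0$ is large, so $\mc S_g(H)=\mc S_f(H)$. For $P\nmid Q_0$ write $z_P:=g\bar\chi(P)=e^{i\alpha_P}$ with $|\alpha_P|\le\pi$. Then $\sum_P\alpha_P^2/|P|<\infty$.

Suppose that $z_P\ne1$ for infinitely many $P$. We use the rotation trick, as in~\cite[Proposition 4.2]{KMT}. Fix $H$. For $M\in A_H$ choose distinct primes $P_M\nmid Q_0$ of degree $>H$ with $z_{P_M}\ne1$, and integers $k_M\ge1$. For large $w$, let $\Gamma$ be the product of $Q_0$, of all the $t^H+M$ with $M\in A_H$, and of all primes of degree $\le w$ other than the $P_M$. Choose $G\in\M_N$ uniformly subject to
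\[
G\equiv t^H\pmod\Gamma,\qquad G+M\equiv P_M^{k_M}\pmod{P_M^{k_M+1}}\quad(M\in A_H).
\]
The quotient $(G+M)/(t^H+M)$ is $1$ modulo $Q_0$, and its only prime factor of degree $\le w$ is $P_M$. Therefore
\[
g(G+M)=g(t^H+M)\,z_{P_M}^{k_M}\exp\Big(i\sum_{\deg P>w}\alpha_Pv_P(G+M)\Big).
\]

The Tur\'an--Kubilius argument gives
\[
\limsup_{N\to\infty}\E\Big|\sum_{\deg P>w}\alpha_Pv_P(G+M)-\sum_{w<\deg P\le N/3}\frac{\alpha_P}{|P|}\Big|\ll\Big(\sum_{\deg P>w}\frac{\alpha_P^2}{|P|}\Big)^{1/2}+q^{-w}.
\]
Indeed, for large $N$ the events $P\mid G+M$ with $w<\deg P\le N/3$ are pairwise independent, with probabilities $1/|P|$. The larger primes contribute $o(1)$ by the Cauchy--Schwarz inequality, and the higher prime powers contribute $O(q^{-w})+o(1)$.

The centering term does not depend on $M$. Letting $w\to\infty$, we get
\[
\mc S_g(H)\ge\Big|\sum_{M\in A_H}g(t^H+M)z_{P_M}^{k_M}\Big|
\]
for every choice of the $k_M$. If $z\in S^1\setminus\{1\}$ and $u\in\mb C$, then $\sup_{k\ge1}\Re(uz^k)\ge(\Re u)_+:=\max(\Re u,0)$. Hence
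\[
\mc S_g(H)\ge\int_0^1\sum_{M\in A_H}\big(\Re\,e(\alpha)g(t^H+M)\big)_+\,d\alpha=\frac{q^H}{\pi},
\]
a contradiction.

So $g(P)=\chi(P)$ outside a finite set $S$. If $Q_0=1$, then
\[
\Av_{\M_N}g\longrightarrow\prod_{P\in S}\frac{1-1/|P|}{1-g(P)/|P|}\ne0,
\]
which again forces $\mc S_g(H)\gg q^H$. Thus $\chi$ is non-principal, and $f$ is a twisted modified character.
\end{proof}

\subsection{The case of modified characters}\label{sub:mod}

Let $f$ be a twisted modified character of rank $k$, let $S$ be its set of exceptional primes, and let $g$ and $Q_0$ be as above. In this subsection $H$ is large, and $D$ runs over the monic polynomials composed of primes in $S$. Put $r:=\deg Q_0$ and $\Gamma:=\prod_{P\in S}P^r$.

For $x\in\OO_S^\circ$ define
\[
\Phi(x):=g(D)\chi(x/D),\qquad D=\prod_{P\in S}P^{v_P(x_P)},
\]
and put $\Phi:=0$ elsewhere on $\OO_S$. Then $\Phi$ is multiplicative, locally constant on $\OO_S^\circ$, and equal to $g$ on $\M$. Approximating $x$ by monic polynomials of large degree, we see that
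\begin{equation}\label{eq:model}
|B_H\Phi(x)|\le\mc S_f(H)\quad\text{whenever }x+A_H\subset\OO_S^\circ.
\end{equation}

\begin{lem}\label{lem:L1}
We have $\|B_H\Phi\|_1\gg H^{(k-1)/2}$. If $k=2$, then $\|B_H\Phi\|_\infty\gg H$.
\end{lem}

\begin{proof}
Write $\Phi(x)=\prod_{P\in S}\Phi_P(x_P)$, with $\Phi_P$ multiplicative and trivial on $1+P^r\OO_P$. No $\Phi_P$ is constant. Indeed, it is non-trivial on the units if $P\mid Q_0$, and otherwise $\Phi_P(P)=g\bar\chi(P)\ne1$.

Let $\Phi_{P,0}$ be the mean of $\Phi_P$. For $j\ge1$, let $\Phi_{P,j}(x)$ be the mean of $\Phi_P$ on $x+P^j\OO_P$ minus its mean on $x+P^{j-1}\OO_P$. Then $\Phi_{P,j}$ is supported on $v_P(x)\ge j-r$, and $\Phi_{P,j+1}(Px)=\Phi_P(P)\Phi_{P,j}(x)$ for $j\ge1$. Hence there is $j_0\ge1$ with $\|\Phi_{P,j}\|_2^2\gg|P|^{-j}$ for all $j\ge j_0$.

For $D=\prod P^{j_P}$ put $\Phi_D:=\prod\Phi_{P,j_P}$ and $\rho_D:=B_H\Phi_D$, so that $B_H\Phi=\sum_D\rho_D$. The function $\rho_D$ has \emph{type} $D$, meaning that it is $D$-periodic and has mean zero on every class modulo $D/P$, for each $P\mid D$. Functions of different types are orthogonal. Now $\Phi_D$ is bounded, has mean zero and is supported on the multiples of $D/(D,\Gamma)$. Consequently:
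\begin{itemize}
\item $\rho_D=0$ if $\deg D\le H$;
\item $\rho_D\ll1$, and the support of $\rho_D$ has measure $\ll q^H/|D|$;
\item $\|\rho_D\|_2^2=q^H\|\Phi_D\|_2^2\gg q^H/|D|$ if $\deg D\ge H+\deg\Gamma$ and all $j_P\ge j_0$.
\end{itemize}
The last property gives $\|B_H\Phi\|_2^2\gg H^{k-1}$.

Burkholder's inequality~\cite{Bu} implies that $\|\sum d_j\|_4^2\ll\sum\|d_j\|_4^2$ for martingale differences $d_j$. Applying this in each coordinate in turn, we find that
\[
\|B_H\Phi\|_4^2\ll\sum_{\deg D>H}(q^H/|D|)^{1/2}\ll H^{k-1}.
\]
The first claim follows from H\"older's inequality $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$.

For $S=\{P_1,P_2\}$ we use a Riesz product, as Hal\'asz~\cite{Ha} did for planar discrepancy. Choose $m\gg H$ polynomials $D_i=P_1^{a_i}P_2^{b_i}$ of a common degree $H+O(1)$ to which the third property applies, with $a_i$ increasing and $b_i$ decreasing. Multiplying $\Phi$ by $\sqrt{-1}$ if necessary, we have $\sum_i\|\Re\rho_{D_i}\|_2^2\gg m$. For small $\delta>0$ put
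\[
\Pi:=\prod_{i\le m}(1+\delta\Re\rho_{D_i})\ge0.
\]
A product of distinct $\Re\rho_{D_j}$ with least index $i$ and greatest index $i'$ has type $P_1^{a_{i'}}P_2^{b_i}$, which has degree at least $H+i'-i$. Thus $\int\Pi=1$, and
\[
\int\Pi\,\Re B_H\Phi=\delta\sum_i\|\Re\rho_{D_i}\|_2^2+O\Big(\delta^2\sum_{i<i'}\Big(\frac{1+O(\delta)}{q}\Big)^{i'-i}\Big).
\]
This is $\gg m$ for a small fixed $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} b)]
We begin with the upper bound. Sort the $G\in I_H(G_0)$ according to their largest divisor $D$ composed of primes in $S$. If $\deg D\le H-\deg\Gamma$, the contribution is a sum of a non-principal character modulo $\Gamma$ over full periods, so it vanishes. Every remaining $G$ is divisible by some $D$ with $H-\deg\Gamma<\deg D\le H$. There are $O(H^{k-1})$ such $D$, and each has $O(1)$ multiples in $I_H(G_0)$. Hence $\mc S_f(H)\ll H^{k-1}$.

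By \eqref{eq:model} and Lemma~\ref{lem:L1}, it remains to prove that $\mc S_f(H)\gg H^{k-1}$ when $k\ge3$ and the values of $f$ are roots of unity. In this case $\theta$ is rational. So $\Phi$ defines a character of some finite order $m$ on the group $U$ generated by $\F_q^\times$ and $S$.

We realize this character as a Dirichlet character, following Chevalley~\cite{Ch}. An element of $\F_q(t)$ that is an $m$th power in all but finitely many completions is an $m$th power~\cite[Chapter X, Theorem 1]{AT}. By compactness, each of the finitely many non-trivial classes of $U/U^m$ therefore fails to be an $m$th power modulo some power of a prime outside $S$. So $U/U^m$ embeds into the quotient of $(A/R)^\times$ by its $m$th powers, for some $R$ coprime to $\Gamma$. Hence there is a character $\psi$ modulo $R$ with $\psi\Phi=1$ on $U$. Replacing $R$ by the conductor, we take $\psi$ primitive.

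Writing $G=a+RM$, we have
\begin{equation}\label{eq:twist}
\Phi(R)\sum_{a\in A_{\deg R}}\psi(a)B_H\Phi(a/R)=\sum_{G\in A_{H+\deg R}}\psi\Phi(G)=(q-1)\sum_{\substack{G\in\M\\\deg G<H+\deg R}}\psi g(G).
\end{equation}
The left side is $\ll\mc S_f(H)+1$ by \eqref{eq:model}; for $a=0$ we compare with a point close to $0$. As in the treatment of long sums in~\cite{KMT}, we evaluate the right side with a generating function:
\[
\sum_{n\ge0}u^n\sum_{\substack{G\in\M\\\deg G\le n}}\psi g(G)=\frac{L(u,\chi\psi)}{1-u}\prod_{P\in S}\frac{1-\chi\bar g(P)u^{\deg P}}{1-u^{\deg P}},
\]
where $L(u,\chi\psi):=\sum_{G\in\M}\chi\psi(G)u^{\deg G}$.

The character $\chi\psi$ is primitive, non-principal and trivial on $\F_q^\times$. By Weil's theorem (see~\cite{Ro}), $L(u,\chi\psi)/(1-u)$ is a polynomial whose zeros have modulus $q^{-1/2}$. Also $\chi\bar g(P)\ne1$ for $P\in S$. Our rational function thus has a pole of order exactly $k$ at $u=1$, and all its poles are roots of unity and have order at most $k$.

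Its coefficients are therefore $c(n)n^{k-1}+O(n^{k-2})$, with $c$ periodic and not identically zero. By \eqref{eq:twist}, $\mc S_f(H)\gg H^{k-1}$ along an arithmetic progression of $H$. The inequality $\mc S_f(H+1)\le q\,\mc S_f(H)$ extends this to all $H$.
\end{proof}

\section{The Lexicographic Discrepancy}\label{sec:lex}

\subsection{Reduction to a $P$-adic model}

By \eqref{eq:LS}, in proving Theorem~\ref{thm:lex} we may assume that $\mc S_f(H)=o(q^H)$.

\begin{prop}\label{prop:model}
Let $f:\M\to S^1$ satisfy $\mc S_f(H)=o(q^H)$. There are a finite set $S\ni t$ of primes, an integer $r\ge1$ and a random function $\Psi:\OO_S^\circ\to\mb U$, not almost surely zero, such that:
\begin{itemize}
\item[(A)] $\Psi(ux)=\Psi(x)$ whenever $u_P\equiv1\pmod{P^r}$ for all $P\in S$;
\item[(B)] $\Psi(y\,\cdot)$ has the same law as $\Psi$, for each $y\in\OO_S^\circ$;
\item[(C)] $|\sum_{M\in J}\Psi(x+M)|\le\mc L_f(H)$ whenever $J\subset A_H$ is a $\prec$-interval, $t^H\mid x_t$ and $x+J\subset\OO_S^\circ$.
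\end{itemize}
\end{prop}

\begin{proof}
Choose uniformly a monic divisor $D$ of $\prod_{\deg P\le j}P^j$, an integer $N\in(j,2j]$, and then $G\in\M_N$. Let $(x,X)$ be a subsequential limit in law of $(G,(f(D(G+M)))_M)$ as $j\to\infty$. This process is balanced, so $X=X^\per$ by Proposition~\ref{prop:rigid}. For fixed $E\in\M$, the laws of $(D,N)$ and $(DE,N-\deg E)$ differ by $o(1)$ in total variation. Hence $(x,X)$ has the same law as each of its dilates.

For $y\in\widehat A$, let $\Theta_Q(y)$ be the limit, as $H\to\infty$, of the average of $X_M$ over the $M\in A_H$ with $x+M\equiv y\pmod Q$. The family of random functions $\Theta_Q$ is shift-invariant, hence independent of $x$. As $Q$ becomes divisible by everything, the $\Theta_Q$ form a bounded martingale on $\widehat A$, with a limit $\Theta$. Since $\Theta_Q(x+M)=\E(X_M|\mc I_Q)$, we have $X_M=\Theta(x+M)$ almost surely. Therefore $|\Theta|=1$, and $\Theta$ satisfies (C) almost everywhere. The same construction applied to the dilate by $E$ yields $\Theta(E\,\cdot)$, which thus has the same law as $\Theta$.

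Let $\Theta_S$ be obtained by integrating out the coordinates outside $S$. For a large finite $S\ni t$ it is not almost surely zero. It satisfies (C) almost everywhere, and it satisfies (B) for $y=P\in S$.

We now prove (B) for units. For $P\notin S$ put $\Theta_{S,P}(y):=\int\Theta(y,z)|P|1_{P\mid z}\,dz$. Then $\Theta_{S,P}(P\,\cdot)=(\Theta(P\,\cdot))_S$ has the same law as $\Theta_S$. Bessel's inequality for the orthogonal functions $|P|1_{P\mid z}-1$ gives
\[
\sum_{P\notin S}\frac{\E\|\Theta_{S,P}-\Theta_S\|_2^2}{|P|}\le1.
\]
The sum of $1/|P|$ over any reduced residue class diverges. So each unit $u\in\OO_S^\times$ is a limit of primes $P$ along which $\E\|\Theta_{S,P}-\Theta_S\|_2^2\to0$. Hence $\Theta_S$ satisfies (B) for $y=u$, and so for all $y\in\OO_S^\circ$.

Finally, let $\Psi$ be the average of $\Theta_S(u\,\cdot)$ over the units $u$ in (A). For large $r$ it is not almost surely zero, and it satisfies (A) and (B). Each $\Theta_S(u\,\cdot)$ almost surely satisfies (C) almost everywhere. By convexity so does $\Psi$, and by (A) it does so everywhere.
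\end{proof}

\begin{lem}\label{lem:sing}
Let $S$ be any finite set of primes, possibly empty. Let $\Psi$ be a bounded random function on $\OO_S^\circ$ that satisfies (A) and (B) and is not almost surely zero. Then $\inf_{h\ge0}\E\|B_h\Psi\|_1>0$.
\end{lem}

\begin{proof}
This is clear if $\Psi$ is almost surely constant. Otherwise there is $P\in S$ such that $\delta:=\E|\Psi(x)-\Psi(x')|>0$, where $x$ is Haar distributed and $x'$ is obtained by resampling $x_P$.

Let $j:=r+\lceil h/\deg P\rceil$, and let $y$ be $P^j$ at $P$ and $1$ elsewhere. By (A), $\Psi(yx+M)=\Psi(yx'+M)$ for all non-zero $M\in A_h$. Thus
\[
B_h\Psi(yx)-B_h\Psi(yx')=\Psi(yx)-\Psi(yx').
\]
By (B), the mean of $\E|B_h\Psi|$ on $y\OO_S$ is at least $\delta/2$. The $q^h$ translates of $y\OO_S$ by $A_h$ are disjoint, and $B_h\Psi$ is invariant under $A_h$. Hence $\E\|B_h\Psi\|_1\ge q^h|P|^{-j}\delta/2\ge|P|^{-r-1}\delta/2$.
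\end{proof}

\subsection{Choosing the digits}

Let $t\in S$, and write the points of $\OO_S$ as $(x_t,y)$ with $y\in\OO_{S\setminus\{t\}}$. Fix $K\ge1$. For $h\ge0$ and $m\in A_K$ put
\[
\beta_{h,m}(y):=\sum_{0\prec M\preceq t^hm}\Psi(M,y+M),\qquad\gamma_{h,m}(y):=\Av_{a\in A_K}\beta_{h,m}(y+t^ha).
\]

\begin{lem}\label{lem:greedy}
Let $\Psi$ be a bounded function satisfying (A) and (C). Let $\mc H$ be the set of multiples of $K+r$ in $[0,H-K]$. Then
\[
\mc L_f(H)\ge\frac1\pi\sum_{h\in\mc H}\max_{m\in A_K}\|\gamma_{h,m}\|_1.
\]
\end{lem}

\begin{proof}
Let $m_h$ attain the maximum, and abbreviate $\beta_h=\beta_{h,m_h}$ and $\gamma_h=\gamma_{h,m_h}$. After multiplying $\Psi$ by a suitable element of $S^1$, we have
\[
\sum_{h\in\mc H}\int(\Re\gamma_h)_+\ge\frac1\pi\sum_{h\in\mc H}\|\gamma_h\|_1.
\]

Let $y$ be Haar distributed. Start with $E=0$, and run through $h\in\mc H$ in decreasing order. At stage $h$, add $t^hm_h$ to $E$ if $\Re\gamma_h(y+E)>0$. The decision depends only on the coset $y+E+t^hA_K$, and the move permutes this coset. Hence $y+E$ remains Haar distributed at every stage.

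Consider $T:=\sum_{0\prec M\preceq E}\Psi(M,y+M)$. Before stage $h$ we have $t^{h+K+r}\mid E$. So a move at this stage increases $T$ by
\[
\sum_{0\prec M\preceq t^hm_h}\Psi(E+M,y+E+M)=\beta_h(y+E),
\]
where we used (A). The expected increase of $\Re T$ is therefore
\[
\int1_{\Re\gamma_h>0}\,\Re\beta_h=\int(\Re\gamma_h)_+.
\]
On the other hand, $|T|\le\mc L_f(H)$ almost surely, by (C) at $x=(0,y)$.
\end{proof}

For non-zero $m\in A_K$, let $m^-$ be its predecessor under $\prec$. Reindexing the average over $a$ gives
\begin{equation}\label{eq:diff}
(\gamma_{h,m}-\gamma_{h,m^-})(y)=\Av_{a\in A_K}\Big(\Psi(t^hm,y+t^ha)+\sum_{0\ne M\in A_h}\Psi(t^hm^-+M,\,y+t^ha+M)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lex} a)]
Take $\Psi$ from Proposition~\ref{prop:model}. By Lemma~\ref{lem:greedy}, it suffices to find $K$ such that $\E\max_m\|\gamma_{h,m}\|_1\gg1$ uniformly in $h$.

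\textbf{Case 1: $\Psi$ is almost surely independent of $x_t$.} Take $K=1$. Then \eqref{eq:diff} equals $q^{-1}B_{h+1}\Psi(y)$, and Lemma~\ref{lem:sing} applies.

\textbf{Case 2: $\Psi$ depends on $x_t$ with positive probability.} By (A), there are non-zero $m_1,m_2\in A$ for which
\[
\Delta(y):=\Psi(m_1,y)-\Psi(m_2,y)
\]
is not almost surely zero. By (B) we may assume that $t^r$ divides both. Choose $K$ with $m_1,m_2\in A_K$.

We have $m_1^-\equiv m_2^-\pmod{t^r}$, so by (A) the sum over $M$ in \eqref{eq:diff} is the same for $m_1$ and $m_2$. Hence
\[
(\gamma_{h,m_1}-\gamma_{h,m_1^-}-\gamma_{h,m_2}+\gamma_{h,m_2^-})(t^hy)=\Av_{a\in A_K}\big(\Psi(t^hm_1,t^h(y+a))-\Psi(t^hm_2,t^h(y+a))\big).
\]
Multiplication by $t^h$ preserves the measure on $\OO_{S\setminus\{t\}}$. By (B), the expected $L^1$ norm of the right side is $q^{-K}\E\|B_K\Delta\|_1$. This does not depend on $h$, and it is positive by Lemma~\ref{lem:sing} applied to $\Delta$.
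\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex} b)]
In rank $1$, the claim follows from part a), \eqref{eq:LS} and Theorem~\ref{thm:main} b). If $f$ is not a twisted modified character, then $\mc L_f(H)\gg q^H$ by Theorem~\ref{thm:main} a).

Let $f$ have rank $k\ge2$. The function $\Phi$ of Subsection~\ref{sub:mod}, viewed on $\OO_{S\cup\{t\}}$, satisfies (A) and (C). Take $\Psi=\Phi$ and $K=1$, and let $m$ be the successor of $0$. If $t^{h+1}\mid x_t$ and $a\in\F_q$, then $\Phi(x_t+t^ha+M,\cdot)=\Phi(M,\cdot)$ for all but $O(1)$ of the $M\in A_h$. So \eqref{eq:diff} gives
\[
\gamma_{h,m}(y)=q^{-1}B_{h+1}\Phi(x_t,y)+O(1)\qquad(t^{h+1}\mid x_t).
\]
Since $B_{h+1}\Phi$ is invariant under $A_{h+1}$, the mean of its modulus over the set $t^{h+1}\mid x_t$ is $\|B_{h+1}\Phi\|_1$. By Lemma~\ref{lem:L1}, $\|\gamma_{h,m}\|_1\gg h^{(k-1)/2}$ for large $h$. Lemma~\ref{lem:greedy} now yields $\mc L_f(H)\gg H^{(k+1)/2}\ge H^{3/2}$.
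\end{proof}

\end{document}
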